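\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\sml}{\mathrm{sml}}
\newcommand{\unf}{\mathrm{unf}}

\title{Rankin-Type Colorings and Uniform Sets With Few $k$-Term Arithmetic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\rho_k(\alpha)$ be the least asymptotic density of $k$-term arithmetic progressions ($k$-APs) in a $U^{k-2}$-uniform set of density $\alpha$. For odd $k\ge5$, Deng, Tidor, and Zhao proved that $\rho_k(\alpha)\le\exp(-c_k\log^2(1/\alpha))$. We raise the exponent $2$ to $3-o(1)$ for every such $k$, and to $(\frac12-o(1))\log_2k$ for large $k$. This is within a factor $2+o(1)$ of Rankin's exponent for sets with no uniformity at all. The construction is a coloring of $[N]$ with $\exp((\log N)^{O(1/\log k)})$ colors in which all but $o(k)$ of the equally colored pairs on any $k$-AP are mirror images about one center. We also show that for every $k\ge4$ a van der Waerden-type number determines $\rho_k$, up to polynomial changes of scale and an exponentially small error. For prime $k$ it is the classical van der Waerden number. For even $k$ it follows that Ruzsa's question on uniform sets is equivalent to the problem of avoiding symmetrically colored $k$-APs with $N^{o(1)}$ colors, an equivalence previously known only for a restricted class of sets.
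\end{abstract}

\section{Introduction}

Let $I:=\{0,1,\ldots,k-1\}$. Under a coloring, every $k$-term arithmetic progression ($k$-AP)
\[
    (a+td)_{t\in I}
\]
has a \emph{pattern}: the partition of $I$ into \emph{blocks} according to the color of $a+td$. The progression is \emph{nontrivial} if $d\ne0$. For even $k$ it is \emph{symmetrically colored} if $t$ and $k-1-t$ always share a block.

For $A\subseteq\Z/N\Z$, let $\Lambda_k(A)$ be the proportion of pairs $(a,d)$ whose $k$-AP lies in $A$. For $2\le s\le k-2$, let $\rho_{k,s}(\alpha)$ be the infimum of $\liminf_i\Lambda_k(A_i)$ over all sequences $A_i\subseteq\Z/N_i\Z$ with $N_i\to\infty$ and $\|1_{A_i}-\alpha\|_{U^s}\to0$. As in~\cite{DTZ}, write $\rho_k:=\rho_{k,k-2}$. Uniformity in $U^{k-1}$ forces the random count $\alpha^k$, and these functions measure how much is gained from any weaker uniformity.

Ruzsa~\cite[Problem~3.2]{CrootLev} asked whether $\rho_4$ decays superpolynomially. Deng, Tidor, and Zhao~\cite[Theorems~1.13 and~1.15]{DTZ} proved
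\begin{equation}\label{eq:dtz}
    \rho_k(\alpha)\le\exp\bigl(-c_k\log^2(1/\alpha)\bigr)\qquad(k\ge5\text{ odd})\;,
\end{equation}
and showed that for even $k$ superpolynomial decay follows from an $N^{o(1)}$-coloring of $[N]$ with no nontrivial symmetrically colored $k$-AP. Shi and Dong~\cite{ShiDong} avoided these progressions with $O_k(N^{4/k^2})$ colors. When no uniformity is required, Rankin's construction~\cite{Rankin} gives the much larger exponent $\lceil\log_2k\rceil$ in~\eqref{eq:dtz}, but it only excludes patterns with a large block. Our first result reaches a bound of Rankin's type for all patterns with many repetitions, unless the repetitions come from a mirror symmetry.

\begin{theorem}\label{thm:coloring}
There are absolute constants $C,\kappa\ge1$ such that, for all $k\ge3$, $j\ge1$ and $N\ge3$, there is a coloring of $[N]$ with
\[
    \exp\bigl(O_{k,j}\bigl((\log N)^{1/j}\log\log N\bigr)\bigr)
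\]
colors and the following property. For every nontrivial $k$-AP there is an integer $\sigma$ such that all but at most $C\,2^j(2^j+\sqrt k)(\log k)^\kappa$ of the pairs $u<v$ that share a block satisfy $u+v=\sigma$.
\end{theorem}

Our second result identifies the patterns that matter for uniform sets. Call a partition of $I$ \emph{$s$-balanced} if the indicator function of each block agrees on $I$ with a polynomial of degree at most $s$. Let $W_{k,s}(r)$ be the largest $L$ such that $[L]$ has a coloring with at most $r$ colors in which no nontrivial $k$-AP has an $s$-balanced pattern. Let $W_k(r)$ be the same quantity for monochromatic $k$-APs, so that $W_k(r)+1$ is the van der Waerden number and $\lfloor r\rfloor\le W_{k,s}(r)\le W_k(r)$.

\begin{theorem}\label{thm:reduction}
Let $k\ge4$ and $2\le s\le k-2$. For all sufficiently small $\alpha>0$,
\[
    W_{k,s}\bigl(\alpha^{-3}\bigr)^{-k-4}-e^{-1/\alpha}
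    \;\le\;\rho_{k,s}(\alpha)\;\le\;
    2\,W_{k,s}\bigl(\alpha^{-1/k}\bigr)^{-1}\;.
\]
\end{theorem}

The upper bound adapts constructions of Ruzsa~\cite[Appendix]{BHK} and of~\cite{DTZ}. A converse was known for even $k$ and $s=k-2$, for sets built from a function on the two-dimensional torus~\cite[Theorem~2.9]{DTZ}. Our lower bound applies to all uniform sets. The term $e^{-1/\alpha}$ is negligible if $W_k$ grows quasipolynomially, as announced in~\cite{OpenAI}; we do not use this.

We give four applications. Erd\H{o}s Problem~160~\cite{Erdos1989} asks for the least number $h(N)$ of colors with which $[N]$ can be colored so that every nontrivial 4-AP receives at least three colors. Theorem~\ref{thm:coloring} addresses its analogue for long progressions.

\begin{corollary}[Erd\H{o}s Problem~160 for long progressions]\label{cor:erdos}
Let $\varepsilon>0$, let $k$ be large in terms of $\varepsilon$, and let $N$ be large in terms of $k$. Then $[N]$ has a coloring with at most
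\[
    \exp\bigl((\log N)^{(2+\varepsilon)/\log_2k}\bigr)
\]
colors in which every nontrivial $k$-AP receives at least $(\frac12-\varepsilon)k$ colors.
\end{corollary}

Second, we improve~\eqref{eq:dtz} for every odd $k$, with an exponent that tends to infinity.

\begin{corollary}[A Rankin-type bound for uniform sets]\label{cor:rankin}
There are integers $j_k\ge3$ with $j_k\ge\frac12\log_2k-O(\log\log k)$ such that the following holds. If $k\ge5$, $2\le s\le k-2$, and either $k$ is odd or $s\le k-3$, then
\[
    \rho_{k,s}(\alpha)\le\exp\bigl(-(\log(1/\alpha))^{j_k-o(1)}\bigr)\qquad(\alpha\to0)\;.
\]
\end{corollary}

By Theorem~\ref{thm:reduction}, an exponent larger than $\lceil\log_2k\rceil$ here would improve Rankin's exponent for $W_k$.

Third, for most pairs $(k,s)$, counting progressions in uniform sets is quantitatively as hard as van der Waerden's theorem. The next statement covers Fourier uniformity ($s=2$) for every $k\ge5$, and $\rho_k$ for every prime $k\ge5$.

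\begin{corollary}[Uniform sets and van der Waerden numbers]\label{cor:prime}
Suppose that $s\ge2$ and that $[s+2,k]$ contains a prime. Then $W_{k,s}=W_k$. In particular, for large $r$ and small $\alpha$,
\[
    W_k(r)\le\frac{2}{\rho_{k,s}(r^{-k})}
    \qquad\text{and}\qquad
    \rho_{k,s}(\alpha)\le\exp\bigl(-c_k(\log(1/\alpha))^{\lceil\log_2k\rceil}\bigr)\;.
\]
\end{corollary}

The remaining case is $s=k-2$ with $k$ even. Here we do not improve the bound of~\cite{ShiDong}. We show instead that the coloring problem studied there is unavoidable.

\begin{corollary}[Ruzsa's question is a coloring problem]\label{cor:even}
For every even $k\ge4$ the following are equivalent.
\begin{enumerate}
\item[(a)] For every $C>0$ one has $\rho_k(\alpha)\le\alpha^C$ for all sufficiently small $\alpha$.
\item[(b)] The interval $[N]$ has an $N^{o(1)}$-coloring with no nontrivial symmetrically colored $k$-AP.
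\end{enumerate}
For $k=4$, both are equivalent to $h(N)=N^{o(1)}$.
\end{corollary}

\section{From patterns to digitwise polynomials}\label{sec:carry}

A function on $I$ \emph{respects} a partition $\pi$ of $I$ if it is constant on each block. We call $\pi$ \emph{$m$-rigid} if every real polynomial of degree at most $m$ that respects $\pi$ is constant. This forces $m<k$, as the polynomial $\prod_{t\in I}(x-t)$ shows.

Fix $k$ and $j$, and put $m:=2^{j-1}$. In this section and the next, implied constants may depend on $k$ and $j$.

\begin{lemma}\label{lem:linear}
There are integers $D,H\ge1$, depending only on $k$ and $m$, with the following property. For every $m$-rigid $\pi$ and every $t\in I$, there are integers $a_{uv}$, indexed by the pairs $u,v$ that share a block, such that $\sum|a_{uv}|\le H$ and
\[
    D\bigl(P(t)-P(0)\bigr)=\sum a_{uv}\bigl(P(u)-P(v)\bigr)
\]
for every real polynomial $P$ of degree at most $m$.
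\end{lemma}

\begin{proof}
The functional $P\mapsto P(t)-P(0)$ vanishes on the common kernel of the functionals $P\mapsto P(u)-P(v)$, so it lies in their span. All of them are rational, so the coefficients can be taken rational. There are finitely many pairs $(\pi,t)$, and we clear denominators.
\end{proof}

Put $K:=2^{m+2}H$. For $x\in\R$, let $\{x\}\in[0,1)$ and $\langle x\rangle\in[-\frac12,\frac12)$ be the representatives of $x$ modulo $1$, and define
\[
    \tau(x):=\Bigl(\lfloor K\{x\}\rfloor,\ \operatorname{sgn}\langle Dx\rangle,\
    \bigl\lfloor\log_{1+1/K}|\langle Dx\rangle|\bigr\rfloor\Bigr)\;,
\]
where the last entry is $0$ if $\langle Dx\rangle=0$. A logarithmic scale is also used to control carries in~\cite[Section~5]{ShiDong}. Here it prevents different blocks from lying on different sides of an integer.

\begin{lemma}\label{lem:one-digit}
Let $P$ be a real polynomial of degree at most $e\le m$, and suppose that $t\mapsto\tau(P(t))$ respects an $m$-rigid partition. Then $t\mapsto\{DP(t)\}$ agrees on $I$ with a polynomial of degree at most $e$.
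\end{lemma}

\begin{proof}
If $u$ and $v$ share a block, then $P(u)-P(v)$ is within $1/K$ of an integer. By Lemma~\ref{lem:linear} there are real numbers $\delta(t)\equiv DP(t)\pmod1$ with
\[
    |\delta(t)-\delta(0)|\le H/K\qquad(t\in I)\;.
\]
The differences of order $e+1$ of $\delta$ are integers, because those of $DP$ vanish. They have absolute value at most $2^{e+1}H/K\le\frac12$, so they are zero. Thus $\delta$ is a polynomial of degree at most $e$, and it suffices to show that $\lfloor\delta(t)\rfloor$ is constant on $I$.

Suppose it is not. After subtracting an integer, we may assume that $\delta$ takes both a negative and a nonnegative value on $I$. Then $\mu:=\max_I|\delta|$ satisfies
\begin{equation}\label{eq:mu}
    0<\mu\le\max_I\delta-\min_I\delta\le2H/K\le\tfrac14\;.
\end{equation}
In particular $\delta(t)=\langle DP(t)\rangle$. The last two entries of $\tau$ now give $|\delta(u)-\delta(v)|\le\mu/K$ whenever $u$ and $v$ share a block. Applying Lemma~\ref{lem:linear} to $\delta$, we get $\max_I\delta-\min_I\delta\le2H\mu/K\le\mu/4$, which contradicts~\eqref{eq:mu}.
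\end{proof}

\begin{lemma}[digitwise polynomial]\label{lem:carry}
Let $M\ge2$ and $n\ge1$ be integers, and let $x_i(y)$ denote the coefficient of $M^i$ in the base-$M$ expansion of $y$. Let $P$ be a polynomial of degree at most $e\le m$ with nonnegative integer values on $I$. Suppose that
\[
    t\mapsto\bigl(\tau(P(t)/M),\ldots,\tau(P(t)/M^n)\bigr)
\]
respects an $m$-rigid partition. Then for $0\le i<n$ the function $t\mapsto x_i(DP(t))$ agrees on $I$ with a polynomial of degree at most $e$.
\end{lemma}

\begin{proof}
For every integer $y\ge0$ we have $x_i(y)=M\{y/M^{i+1}\}-\{y/M^i\}$ and $\{y\}=0$. Apply Lemma~\ref{lem:one-digit} to $P/M,\ldots,P/M^n$.
\end{proof}

\section{The iterated sphere construction}\label{sec:sphere}

Following Rankin~\cite{Rankin}, we repeatedly replace a number by the sum of the squares of its digits, which is the step underlying Behrend's construction~\cite{Behrend}. Each step shortens the numbers and doubles the degree. Lemma~\ref{lem:carry} lets us do this when only a rigid pattern is known, rather than a single common color.

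\begin{lemma}[iterated spheres]\label{lem:sphere}
For $1\le\ell\le j$ and $N\ge3$, there is a coloring $c_{\ell,N}$ of $\{0,\ldots,N\}$ with
\[
    \exp\bigl(O\bigl((\log N)^{1/\ell}\log\log N\bigr)\bigr)
\]
colors and the following property. If a polynomial $P$ of degree at most $2^{j-\ell}$ maps $I$ into $\{0,\ldots,N\}$, and $t\mapsto c_{\ell,N}(P(t))$ respects an $m$-rigid partition, then $P$ is constant.
\end{lemma}

\begin{proof}
For $\ell=1$, give each number its own color. The property is then the definition of rigidity.

Let $\ell\ge2$, and put
\[
    n:=\bigl\lceil(\log N)^{1/\ell}\bigr\rceil\;,\qquad
    M:=\bigl\lceil(DN+1)^{1/n}\bigr\rceil\;,\qquad
    N':=nM^2\;.
\]
For $0\le y\le N$ the number $Dy$ has at most $n$ digits in base $M$. Define
\[
    S(y):=\sum_{i=0}^{n-1}x_i(Dy)^2\le N'\;,\qquad
    c_{\ell,N}(y):=\bigl(\tau(y/M),\ldots,\tau(y/M^n),\,c_{\ell-1,N'}(S(y))\bigr)\;.
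\]

A nonzero value of $|\langle Dy/M^i\rangle|$ is at least $M^{-n}$, and $\log M^n=O(\log N)$. Hence each of the first $n$ entries takes $O(\log N)$ values. Also $\log N'=O((\log N)^{1-1/\ell})$, so $(\log N')^{1/(\ell-1)}=O((\log N)^{1/\ell})$. The bound on the number of colors follows by induction.

Now let $P$ be as in the statement. By Lemma~\ref{lem:carry} there are real polynomials $X_i$ of degree at most $2^{j-\ell}$ with $X_i(t)=x_i(DP(t))$ on $I$. The polynomial $R:=\sum_iX_i^2$ has degree at most $2^{j-(\ell-1)}$ and equals $S(P(t))$ on $I$. By induction $R$ is constant. Each $X_i$ is therefore bounded on $\R$, hence constant. So $P$ is constant on $I$, and since its degree is less than $k$, it is constant.
\end{proof}

A nontrivial $k$-AP is a nonconstant polynomial of degree $1$. Taking $\ell=j$, we conclude that
\begin{equation}\label{eq:norigid}
    \text{under $c_{j,N}$, no nontrivial $k$-AP in $[N]$ has a $2^{j-1}$-rigid pattern.}
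\end{equation}

\section{Patterns that are not rigid}

We use the following form of the Bombieri--Pila bound, due to Binyamini, Cluckers, and Novikov~\cite[Theorem~2]{BCN}. There is an absolute constant $\kappa$, which we may take to be at least $1$, such that for $B\ge2$ an irreducible polynomial in $\R[x,y]$ of degree $d$ has $O(d^2B^{1/d}(\log B)^\kappa)$ integer zeros in $[-B,B]^2$. The implied constant is absolute.

\begin{lemma}\label{lem:mirror}
There is an absolute constant $C\ge1$ such that the following holds for $k\ge3$ and $m\ge1$. If a partition of $I$ is not $m$-rigid, then for some integer $\sigma$, at most $Cm(m+\sqrt k)(\log k)^\kappa$ pairs $u<v$ share a block and have $u+v\ne\sigma$.
\end{lemma}

\begin{proof}
Let $R$ be a nonconstant polynomial of degree $e\le m$ that respects the partition. Every pair sharing a block is a zero of $R(x)-R(y)$. Factor this polynomial into irreducibles over $\R$.

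The leading form of a linear factor divides $x^e-y^e$, so up to scaling the factor is $x-y+b$ or $x+y-\sigma$. In the first case $R(x)=R(x+b)$, so $b=0$. The second case occurs for at most one $\sigma$, since two reflections would make $R$ periodic. If no integer $\sigma$ occurs, we choose one arbitrarily.

The pairs to be counted are therefore zeros of factors of degree $d\ge2$. The function $dk^{1/d}$ is decreasing for $d\le\log k$ and is at most $3d$ for $d\ge\log k$. So $dk^{1/d}\le2\sqrt k+3m$ for $2\le d\le m$, and a factor of degree $d$ has $O(d(m+\sqrt k)(\log k)^\kappa)$ zeros in $I^2$. The degrees add up to at most $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coloring}]
Use the coloring $c_{j,N}$, and combine~\eqref{eq:norigid} with Lemma~\ref{lem:mirror}.
\end{proof}

\begin{remark}
The polynomial $(2x-k+1)^2$ respects the pattern with blocks $\{t,k-1-t\}$. This pattern is thus not even $2$-rigid, which is why the construction gives nothing for symmetrically colored progressions.
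\end{remark}

\section{Application to Erd\H{o}s Problem~160}

\begin{proof}[Proof of Corollary~\ref{cor:erdos}]
Apply Theorem~\ref{thm:coloring} with
\[
    j:=\bigl\lfloor\tfrac12\log_2k-(\kappa+1)\log_2\log k\bigr\rfloor\;.
\]
For large $N$ the number of colors is at most $\exp((\log N)^{1/(j-1)})$, and $1/(j-1)\le(2+\varepsilon)/\log_2k$ for large $k$. Each nontrivial $k$-AP has $O(k/\log k)$ exceptional pairs. After deleting their terms, any two remaining terms of equal color have $u+v=\sigma$, so each color appears at most twice. Hence at least $k/2-O(k/\log k)$ colors appear.
\end{proof}

For even $k$, a coloring that gives every nontrivial $k$-AP more than $k/2$ colors has no symmetrically colored one. So the constant $\frac12$ cannot be increased without obtaining the same bound in the problem of~\cite{DTZ,ShiDong}.

\section{Balanced patterns}

A partition of $I$ is $s$-balanced exactly when every block $B$ satisfies
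\begin{equation}\label{eq:balanced}
    \sum_{i=0}^{s+1}(-1)^i\binom{s+1}{i}1_B(u+i)=0\qquad(0\le u\le k-s-2)\;.
\end{equation}
Merging blocks preserves this property. Put $w_t:=(-1)^t\binom{k-1}{t}$. Since $s\le k-2$, every union $U$ of blocks of an $s$-balanced partition satisfies
\begin{equation}\label{eq:zerosum}
    \sum_{t\in U}w_t=0\;.
\end{equation}
Part (ii) of the next lemma is the argument of von zur Gathen and Roche~\cite{GathenRoche} on polynomials with two values.

\begin{lemma}\label{lem:balanced}
Let $2\le s\le k-2$, and let $\pi$ be $s$-balanced.
\begin{enumerate}
\item[(i)] No block is a singleton, and no set $\{0,\ldots,u\}$ with $0\le u\le k-2$ is a union of blocks. If $k$ is odd, every block has at least three elements.
\item[(ii)] If $[s+2,k]$ contains a prime, then $\pi$ has only one block.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $w_t\ne0$ and $\sum_{t\le u}w_t=(-1)^u\binom{k-2}{u}\ne0$. If $w_u+w_v=0$, then $u+v=k-1$ and $u+v$ is odd, so $k$ is even. Now use~\eqref{eq:zerosum}.

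(ii) Let $p$ be the prime and $B$ a block. The differences of order $p-1$ of $1_B$ vanish, and $(-1)^i\binom{p-1}{i}\equiv1\pmod p$. So among any $p$ consecutive elements of $I$, the number lying in $B$ is $0$ or $p$. Consecutive such windows overlap, and hence $B=I$.
\end{proof}

\begin{lemma}[rigidity]\label{lem:rigid}
There is an absolute constant $c>0$ such that the following holds. If $k\ge5$, $2\le s\le k-2$, and either $k$ is odd or $s\le k-3$, then every $s$-balanced partition is $m_k$-rigid, where
\[
    m_k:=\max\bigl\{4,\ \bigl\lfloor c\sqrt k/(\log k)^\kappa\bigr\rfloor\bigr\}\;.
\]
\end{lemma}

\begin{proof}
If $k$ is even, the restriction of the partition to $\{0,\ldots,k-2\}$ is $s$-balanced for the odd length $k-1\ge5$, and rigidity of the restriction implies rigidity of the partition. After adjusting $c$, we may therefore assume that $k=2\ell+1$ with $\ell\ge2$.

By Lemma~\ref{lem:balanced}(i), for any $\sigma$, each $u\in I$ shares a block with some $v\notin\{u,\sigma-u\}$. This gives at least $k/2$ pairs. If the partition is not $m$-rigid, Lemma~\ref{lem:mirror} gives $k/2\le Cm(m+\sqrt k)(\log k)^\kappa$, and hence $m\ge\sqrt k/(4C(\log k)^\kappa)$.

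It remains to prove $4$-rigidity. Suppose that a nonconstant polynomial $R$ of degree at most $4$ respects the partition. The conditions on $R$ are linear with rational coefficients, so we may assume that $R(0)=0$ and that $R$ has coprime integer coefficients. The zero set of $R$ modulo $5$ is then a nonempty proper subset of $\F_5$. Let $Z$ be this set or its complement, whichever does not contain $\ell\bmod5$. The set $\{t\in I:t\bmod5\in Z\}$ is a union of blocks, so it satisfies~\eqref{eq:zerosum}.

On the other hand, $(-1)^\ell\sum_tw_tz^{t-\ell}=(2-z-z^{-1})^\ell$. This expression is symmetric under $z\mapsto z^{-1}$ and vanishes at $z=1$, so modulo $z^5-1$ it has the form
\[
    2(a_\ell-b_\ell)-a_\ell(z+z^{-1})+b_\ell(z^2+z^{-2})\;.
\]
Here $(a_2,b_2)=(4,1)$ and $(a_{\ell+1},b_{\ell+1})=(4a_\ell-b_\ell,\,a_\ell+b_\ell)$, so $a_\ell>2b_\ell>0$ by induction. Up to sign, the sum in~\eqref{eq:zerosum} equals $ia_\ell-i'b_\ell$, where $i,i'\in\{0,1,2\}$ are not both zero. This is nonzero, a contradiction.
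\end{proof}

\section{Colorings and uniform sets}

In this section we prove Theorem~\ref{thm:reduction}. The upper bound follows the method of~\cite[Section~4]{DTZ}, with the color of a point prescribing the value of a polynomial phase of degree $s$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:reduction}]
Let $r:=\lfloor\alpha^{-1/k}\rfloor$ and $W:=W_{k,s}(r)\ge r$. Put $E:=(k-1)!$. For small $\alpha$ there is an integer $L\equiv1\pmod E$ with $W/2\le L\le W$. Let $c$ be an $r$-coloring of $\{0,\ldots,L-1\}$ in which no nontrivial $k$-AP has an $s$-balanced pattern. Color $\Z/L\Z$ by
\[
    c'(x):=\bigl(\lfloor2kE\{x/L\}\rfloor,\ \lfloor2\{Ex/L\}\rfloor,\ c(Ex\bmod L)\bigr)\;.
\]
This uses $O_k(r)$ colors.

We claim that no $k$-AP $(x+td)_{t\in I}$ in $\Z/L\Z$ with $d\ne0$ has an $s$-balanced pattern under $c'$. Otherwise two terms have the same color, so $id/L$ is within $1/(2kE)$ of an integer for some $1\le i<k$. Hence $Ed\equiv d'\pmod L$ with $0<|d'|<L/(2k)$. The integers $z_t:=(Ex\bmod L)+td'$ lie in an interval of length less than $L/2$. If they leave $[0,L)$, then the second entry of $c'$ takes one value on the terms before the exit and the other value on the rest. A proper initial segment of $I$ would then be a union of blocks, contrary to Lemma~\ref{lem:balanced}(i). So $(z_t)$ is a nontrivial $k$-AP in $\{0,\ldots,L-1\}$. Its pattern under $c$ is obtained by merging blocks, so it is $s$-balanced. This contradiction proves the claim.

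Next assign a positive integer $\lambda_a$ to each color $a$ of $c'$, so that $\sum_ab_a\lambda_a\ne0$ for every nonzero integer vector $(b_a)$ with at most $k$ nonzero entries, all of absolute value at most $2^k$. If the $\lambda_a$ are chosen one at a time, each has to avoid $O_k(r^{k-1})$ values. We may therefore arrange that
\[
    Q:=2^k\max_a\lambda_a=O_k(r^{k-1})\;.
\]
For small $\alpha$ we have $2^k\alpha<1/Q$. Let $J_a:=[\lambda_a/Q,\lambda_a/Q+\alpha)$, and for a prime $p>L$ define
\[
    A_p:=\bigl\{(x,y)\in\Z/L\Z\times\F_p:\ \{y^s/p\}\in J_{c'(x)}\bigr\}\;,
\]
regarded as a subset of $\Z/Lp\Z$.

Consider a $k$-AP $(x_t,y_t)_{t\in I}$ in $A_p$, and put $a_t:=c'(x_t)$. The differences of order $s+1$ of $t\mapsto y_t^s$ vanish. So for $0\le u\le k-s-2$, the number
\[
    \frac1Q\sum_{i=0}^{s+1}(-1)^i\binom{s+1}{i}\lambda_{a_{u+i}}
\]
is within $2^{s+1}\alpha<1/Q$ of an integer. It is a multiple of $1/Q$ of absolute value at most $\frac12$, so it is zero. By the choice of the $\lambda_a$, the total coefficient of each $\lambda_a$ vanishes. This is~\eqref{eq:balanced}, so the claim shows that $x_t$ is constant. Thus $\Lambda_k(A_p)\le1/L\le2/W$.

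Finally we check uniformity as $p\to\infty$. For a fixed integer $\xi\ne0$ and large $p$,
\[
    \bigl\|e^{2\pi i\xi y^s/p}\bigr\|_{U^s(\F_p)}^{2^s}
    =\E_{h_1,\ldots,h_s\in\F_p}\,e^{2\pi i\xi s!h_1\cdots h_s/p}\le\frac{s-1}{p}\;.
\]
In particular $y^s/p$ becomes equidistributed modulo $1$. The $U^s$ norm is at most the $L^{2^s}$ norm, and $1_{J_a}-\alpha$ can be approximated in $L^{2^s}(\R/\Z)$ by trigonometric polynomials of mean zero. Hence $g_a(y):=1_{J_a}(\{y^s/p\})-\alpha$ satisfies $\|g_a\|_{U^s}\to0$. Since $1_{A_p}(x,y)-\alpha=\sum_a1_{c'(x)=a}\,g_a(y)$, we get $\|1_{A_p}-\alpha\|_{U^s}\le\sum_a\|g_a\|_{U^s}\to0$.
\end{proof}

For the lower bound we must turn one uniform set into many color classes. Ordinary translates are not suitable, because we cannot control progressions that meet several of them. We translate inside a nilmanifold instead. For functions on $[N]$, extended by zero to $\Z$, write
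\[
    T(f_0,\ldots,f_{k-1}):=\frac1{N^2}\sum_{n,d\in\Z}\prod_{t\in I}f_t(n+td)\;.
\]
We use three results from higher order Fourier analysis, with the terminology of~\cite[Section~1]{GreenTao}.

\begin{enumerate}
\item[(F1)] \emph{Regularity}~\cite[Theorem~1.2]{GreenTao}. Given $\varepsilon>0$ and a growth function $\mathcal F$, every $f:[N]\to[0,1]$ can be written as $f_\nil+f_\sml+f_\unf$, with the following properties for some $M=O_{k,\varepsilon,\mathcal F}(1)$. The functions $f_\nil$ and $f_\nil+f_\sml$ take values in $[0,1]$, $\|f_\sml\|_{L^2[N]}\le\varepsilon$, $\|f_\unf\|_{U^{k-1}[N]}\le1/\mathcal F(M)$, and
\[
    f_\nil(n)=F\bigl(g(n)\Gamma,\ n\bmod q,\ n/N\bigr)\;.
\]
Here $q\le M$, the nilmanifold $G/\Gamma$ has complexity at most $M$ and a filtration $(G_{(i)})$ of degree at most $k-2$, the function $F$ has Lipschitz norm at most $M$, and $g$ is an $(\mathcal F(M),N)$-irrational polynomial sequence.

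\item[(F2)] \emph{Counting}~\cite[Theorem~1.11]{GreenTao}. Let $G^\Psi\le G^k$ be generated by the elements $(h^{P(t)})_{t\in I}$ with $h\in G_{(i)}$, $\deg P\le i$ and $i\ge1$. For $g$ as above, the tuple $(g(n+td)\Gamma)_{t\in I}$ equidistributes with respect to the $G^\Psi$-invariant probability measure on $G^\Psi/(G^\Psi\cap\Gamma^k)$. More precisely, let $(n,d)$ range over a convex subset of $[-N,N]^2$ and a residue class modulo $q$. The sum of a function of Lipschitz norm $O_M(1)$ over these tuples differs from its predicted value by $o(N^2)$ as $\mathcal F(M),N\to\infty$ with $M$ fixed. In the same sense, $g(n)\Gamma$ equidistributes in $G/\Gamma$.

\item[(F3)] \emph{Orthogonality}~\cite[Appendix~G]{GTZ}. A bounded function on $[N]$ whose $U^s[N]$ norm is small enough in terms of $M$ and $\varepsilon$ has correlation at most $\varepsilon$ with every nilsequence of degree at most $s-1$ and complexity $O_M(1)$.
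\end{enumerate}

The systems of forms in (F2) are translation-invariant, so they have the flag property required in the corrected version of~\cite{GreenTao}.

\begin{lemma}[vertical translates]\label{lem:vertical}
Let $2\le s\le k-2$, $0<\alpha<1$ and $\delta>0$. Suppose that $N$ is sufficiently large, and that $A\subseteq\Z/N\Z$ has $\|1_A-\alpha\|_{U^s}$ sufficiently small, in terms of $k$ and $\delta$. Then there are functions $f_h:[N]\to[0,1]$, indexed by a probability space $\Omega$, such that:
\begin{enumerate}
\item[(a)] the average $\bar f:=\E_{h\in\Omega}f_h$ satisfies $\|\bar f-\alpha\|_{L^2[N]}^2\le\delta$;
\item[(b)] $T(f_{h_0},\ldots,f_{h_{k-1}})\le\Lambda_k(A)+\delta$ whenever $t\mapsto h_t$ respects an $s$-balanced partition.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $A$ as a subset of $[N]$. Then $\|1_A-\alpha\|_{U^s[N]}$ is also as small as we please. To see this, split $[N]$ into three intervals of length less than $N/2$. Inside each of them, cubes in $\Z$ and in $\Z/N\Z$ coincide. The indicator of each is approximated in $L^{2^s}$ by a bounded combination of characters of $\Z/N\Z$, and multiplication by a character preserves the $U^s$ norm since $s\ge2$.

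Choose $\varepsilon$ small in terms of $k$ and $\delta$, and then choose $\mathcal F$ to grow rapidly enough that all errors below involving $\mathcal F$ are at most $\varepsilon$. Apply (F1) to $1_A$. Since $M$ is bounded in terms of $k$ and $\delta$, we may assume that $N$ is large and $\|1_A-\alpha\|_{U^s[N]}$ is small in terms of $M$. By taking real parts and truncating, we may also assume that $0\le F\le1$.

Let $Y_1,\ldots,Y_b$ be the final segment of the Mal'cev basis that spans the Lie algebra of $G_{(s)}$. Define
\[
    \Omega:=\bigl\{\exp(u_1Y_1)\cdots\exp(u_bY_b):\ u\in[0,1)^b\bigr\}\;,\qquad
    f_h(n):=F\bigl(hg(n)\Gamma,\ n\bmod q,\ n/N\bigr)\;,
\]
and give $\Omega$ the Lebesgue measure in $u$, which is the restriction of a Haar measure on $G_{(s)}$. The functions $F(h\,\cdot,\cdot,\cdot)$ with $h\in\Omega$ have Lipschitz norm $O_M(1)$. We apply (F2) to them by splitting the range of summation into residue classes modulo $q$ and into $O_{M,\varepsilon}(1)$ convex pieces on which the last variable of $F$ is nearly constant.

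\emph{Proof of (b).} By (F2), up to an error $O_k(\varepsilon)$, the quantity $T(f_{h_0},\ldots,f_{h_{k-1}})$ is a weighted sum of integrals
\[
    \int_{G^\Psi/(G^\Psi\cap\Gamma^k)}\ \prod_{t\in I}F(h_tx_t,\,\nu_t,\,\theta_t)\,dx\;,
\]
where the weights and the parameters $\nu_t,\theta_t$ do not depend on the $h_t$. Let $h_B$ be the value of $h_t$ on the block $B$. Since $h_B\in G_{(s)}$ and $1_B$ has degree at most $s$, we have
\[
    (h_t)_{t\in I}=\prod_B\bigl(h_B^{1_B(t)}\bigr)_{t\in I}\in G^\Psi\;.
\]
By invariance, the integrals do not change if every $h_t$ is replaced by the identity. Hence
\[
    T(f_{h_0},\ldots,f_{h_{k-1}})=T(f_\nil,\ldots,f_\nil)+O_k(\varepsilon)
    =T(1_A,\ldots,1_A)+O_k(\varepsilon)\;.
\]
The last step uses the $L^2$ bound on $f_\sml$ and the generalized von Neumann inequality for $f_\unf$. Distinct $k$-APs in $[N]$ remain distinct modulo $N$, so $T(1_A,\ldots,1_A)\le\Lambda_k(A)$.

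\emph{Proof of (a).} We first show that $\bar F(x,\nu,\theta):=\E_{h\in\Omega}F(hx,\nu,\theta)$ is invariant under $G_{(s)}$. The stabilizer of $x=y\Gamma$ in $G_{(s)}$ is the lattice $y(\Gamma\cap G_{(s)})y^{-1}$, with Mal'cev basis $\operatorname{Ad}(y)Y_1,\ldots,\operatorname{Ad}(y)Y_b$. The final segments of the basis span ideals and $\operatorname{Ad}(y)$ is unipotent, so
\[
    \operatorname{Ad}(y)Y_i\in Y_i+\operatorname{span}(Y_{i+1},\ldots,Y_b)\;.
\]
Right multiplication by $\exp(\operatorname{Ad}(y)Y_i)$ therefore adds $1$ to $u_i$ and fixes $u_1,\ldots,u_{i-1}$. Reducing the coordinates one at a time, we see that $\Omega$ is a fundamental domain for this lattice. So $hx$, for random $h\in\Omega$, has the invariant distribution on the orbit $G_{(s)}x$, and $\bar F$ is invariant.

Thus $\bar F$ descends to the nilmanifold $G/G_{(s)}\Gamma$, which has degree at most $s-1$. The variables $n\bmod q$ and $n/N$ can be encoded by the linear sequence $(n/q,n/(2N))$ in $(\R/\Z)^2$. Since $s-1\ge1$, it follows that $\bar f-\alpha$ is a nilsequence of degree at most $s-1$ and complexity $O_M(1)$.

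For fixed $\nu$ and $\theta$, the invariance of $\bar F$ and of the measure on $G/\Gamma$ gives
\[
    \int_{G/\Gamma}(F-\alpha)(\bar F-\alpha)=\int_{G/\Gamma}(\bar F-\alpha)^2\;.
\]
By (F2),
\[
    \|\bar f-\alpha\|_{L^2[N]}^2=\E_{n\in[N]}\,\bigl(f_\nil(n)-\alpha\bigr)\bigl(\bar f(n)-\alpha\bigr)+O(\varepsilon)\;.
\]
Write $f_\nil-\alpha=(1_A-\alpha)-f_\unf-f_\sml$. The first two terms have small $U^s[N]$ norm, so they contribute $O(\varepsilon)$ by (F3). The third contributes at most $\varepsilon$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:reduction}]
Put $\rho:=\rho_{k,s}(\alpha)$, $r:=\lfloor\alpha^{-3}\rfloor$, $W:=W_{k,s}(r)$ and $L:=W+1$. Let $\delta>0$. Take a large $N$ and a set $A$ with $\Lambda_k(A)\le\rho+\delta$ to which Lemma~\ref{lem:vertical} applies.

Choose $h(1),\ldots,h(r)\in\Omega$ independently. Given these, put each $n\in[N]$ into a set $A_a$ with probability $f_{h(a)}(n)$, independently for all $n$ and all $a\in[r]$. Color $n$ by the least $a$ with $n\in A_a$, and leave it uncolored if there is none.

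The probability that $n$ is uncolored is $(1-\bar f(n))^r$. By part (a) of the lemma, $\bar f(n)\ge\alpha/2$ for all but at most $4\delta\alpha^{-2}N$ values of $n$. So the expected number of uncolored points is at most
\[
    \bigl(e^{-\alpha r/2}+4\delta\alpha^{-2}\bigr)N\;.
\]
Fix a sequence of colors $(a_t)_{t\in I}$ whose pattern is $s$-balanced. The terms of a nontrivial $k$-AP are distinct, so by part (b) the expected number of nontrivial $k$-APs with these colors is at most $(\rho+2\delta)N^2$. There are at most $r^k$ such sequences.

Now choose $x\in[\lfloor N/2\rfloor]$ and $y\in[\lfloor N/(2L)\rfloor]$ uniformly and independently of everything else, and give $i\in[L]$ the color of $x+iy$. A given element of $[L]$ is sent to a given point with probability at most $3/N$. Each of the at most $L^2$ nontrivial $k$-APs in $[L]$ is sent to a given $k$-AP with probability at most $5L/N^2$. Since $L>W$, there is always an uncolored element of $[L]$ or a nontrivial $k$-AP in $[L]$ with an $s$-balanced pattern. Therefore
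\[
    1\le3L\bigl(e^{-\alpha r/2}+4\delta\alpha^{-2}\bigr)+5L^3r^k(\rho+2\delta)\;.
\]
Letting $\delta\to0$ gives $\rho\ge(5L^3r^k)^{-1}-e^{-\alpha r/2}$. For small $\alpha$ we have $\alpha r/2\ge1/\alpha$, and $W\ge r\ge40$ gives $5L^3r^k\le40W^{k+3}\le W^{k+4}$.
\end{proof}

\section{Consequences for uniform sets}

\begin{proof}[Proof of Corollary~\ref{cor:rankin}]
Put $j_k:=1+\lfloor\log_2m_k\rfloor$, with $m_k$ as in Lemma~\ref{lem:rigid}. Then $j_k\ge3$ and $j_k\ge\frac12\log_2k-O(\log\log k)$, and every $s$-balanced partition is $2^{j_k-1}$-rigid. By~\eqref{eq:norigid}, the coloring $c_{j_k,N}$ avoids all of them. Solving for $N$ in terms of the number of colors gives
\[
    W_{k,s}(r)\ge\exp\Bigl(c_k\bigl(\log r/\log\log r\bigr)^{j_k}\Bigr)
\]
for large $r$. Now apply the upper bound in Theorem~\ref{thm:reduction}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prime}]
By Lemma~\ref{lem:balanced}(ii), the $k$-APs with an $s$-balanced pattern are exactly the monochromatic ones, so $W_{k,s}=W_k$. The first inequality is then Theorem~\ref{thm:reduction} with $\alpha=r^{-k}$.

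Rankin~\cite{Rankin} constructed subsets of $[N]$ of density $\exp(-O_k((\log N)^{1/\lceil\log_2k\rceil}))$ with no nontrivial $k$-AP. Covering $[N]$ by random translates of such a set gives $W_k(r)\ge\exp(c_k(\log r)^{\lceil\log_2k\rceil})$ for large $r$. The second inequality follows from Theorem~\ref{thm:reduction}, after decreasing $c_k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:even}]
That (b) implies (a) is~\cite[Theorem~1.15]{DTZ}. Assume (a). By the lower bound in Theorem~\ref{thm:reduction}, for every $C>0$ and all sufficiently small $\alpha$,
\[
    W_{k,k-2}\bigl(\alpha^{-3}\bigr)^{-k-4}\le\alpha^C+e^{-1/\alpha}\le2\alpha^C\;.
\]
So $W_{k,k-2}(r)$ grows faster than every power of $r$, and $[N]$ has an $N^{o(1)}$-coloring in which no nontrivial $k$-AP has a $(k-2)$-balanced pattern. For even $k$ we have $w_t+w_{k-1-t}=0$, so the pattern of a symmetrically colored $k$-AP is $(k-2)$-balanced. This proves (b).

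Finally let $k=4$. A symmetrically colored 4-AP has at most two colors, so $h(N)=N^{o(1)}$ implies (b). The converse is Hunter's observation that every other pattern with at most two colors can be avoided with $N^{o(1)}$ colors; a proof is given in~\cite[Section~5]{ShiDong}.
\end{proof}

\end{document}
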